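\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Regular models for products of curves]{Regular models for products of hyperelliptic curves and of other tame covers of the line}
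\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent discrete valuation ring in which $2$ is invertible. We prove that a product of any number of elliptic or hyperelliptic curves over the fraction field of $R$ has a regular projective model whose reduced closed fiber has simple normal crossings. The ground field is not extended, and the monodromy may be arbitrarily wild.

More generally, we resolve fiber products of arithmetic surfaces whose generic fibers are tame covers of the line. This also resolves a class of wild quotients of products of curves in every dimension.

The proof extracts roots of vertical divisors until translations along the factors move every point to a generic point of a stratum. There regularity follows from the stability theorem for Abhyankar valuations. Torification then removes the stabilizers created by the roots.
\end{abstract}

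\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns resolution of singularities for fiber products of arithmetic surfaces, with any number of factors and in mixed or positive characteristic.

Throughout, $R$ is an excellent discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$, which need not be perfect. Curves are smooth, projective and geometrically connected. A \emph{model} of a smooth projective $K$-variety is a flat projective $R$-scheme with that generic fiber. An \emph{snc model} is a regular model whose reduced closed fiber has simple normal crossings. Whether snc models always exist is an open problem, even for products of curves.

Call a curve $C$ a \emph{tame cover of the line} if there is a finite separable morphism $C\to\PP^1_K$ such that every discrete valuation ring of $K(\PP^1)$ containing $R$ is tamely ramified in $K(C)$. This holds for elliptic curves and all double covers of $\PP^1_K$ if $2\in R^\times$, for curves $y^e=f(x)$ if $e\in R^\times$, and for covers of degree $d$ if $d!\in R^\times$. For us a hyperelliptic curve is a double cover of $\PP^1_K$ of genus at least two.

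\begin{theoremintro}[See Theorem \ref{mainth}]
Let $\cC_1,\dots,\cC_n$ be models of curves $C_1,\dots,C_n$. Suppose that for each $i$ either $C_i$ is a tame cover of the line or $\cC_i$ is logarithmically smooth over $R$. Then there is a projective morphism
$$Z\longrightarrow\cC_1\times_R\dots\times_R\cC_n,$$
an isomorphism over $K$, such that $Z$ is an snc model of $C_1\times\dots\times C_n$.
\end{theoremintro}

For one curve the existence of an snc model follows from Lipman's theorem \cite{Lip}. For two curves a proper regular model is provided by the theorem of Cossart and Piltant on threefolds \cite{CP}. Semistable factors were treated by Deligne \cite{Del}, Gross and Schoen \cite{GS} and Hartl \cite{Har}. More generally, logarithmically smooth factors are handled by Kato's resolution \cite{Kat}. By Saito \cite{Sai} and Stix \cite{Sti}, this covers curves of genus at least two with tame $\ell$-adic monodromy when $k$ is perfect. We know of no earlier general result allowing three or more factors with wild monodromy.

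Our hypothesis does not limit the monodromy. If $f$ has odd degree, the $2$-torsion of the Jacobian of $y^2=f(x)$ generates the splitting field of $f$, which can be any finite Galois extension of $K$. When $2\in R^\times$ and this extension is wild, neither the curve nor a product containing it has a logarithmically smooth model \cite{Nak}. For general curves of genus $g\ge2$ with a rational point, Theorem 1 applies in residue characteristic $p>g$, whereas tame monodromy is guaranteed only for $p>2g+1$.

The theorem globalizes, with the following consequences.

\begin{theoremintro}[See Theorems \ref{globalth} and \ref{quotth}]
(i) Let $V$ be a product of elliptic and hyperelliptic curves over a number field $L$. Then $V$ has a regular projective model over $\cO_L[1/2]$ whose reduced closed fibers have simple normal crossings. If the factors are semistable above $2$, it has such a model over $\cO_L$.

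(ii) Let a finite group $G$ act on curves $C_0,\dots,C_n$ over an algebraically closed field of characteristic $p>2$. Suppose that the action on $C_0$ is faithful and that $C_1,\dots,C_n$ are hyperelliptic. Then $(C_0\times\dots\times C_n)/G$ receives a projective birational morphism from a smooth variety.
\end{theoremintro}

In (ii) any power of $p$ may divide $|G|$. The surface case has been studied in detail, see for instance \cite{Lor}.

We do not settle the problem for arbitrary curves. For example, elliptic curves with wild monodromy in residue characteristic $2$ are in general not covered. Also, our resolutions may modify regular points of the closed fiber.

The main step is a regularity criterion. In Section \ref{chartsec} we attach to a normal model $X$, with a family of vertical divisors, charts $X[\sigma]$ on which these divisors become monomials in new variables. In Section \ref{homsec} we call $X$ \emph{homogeneous} if, on sufficiently fine charts, each point is linked to a generic point of a stratum by a pair of smooth morphisms.

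\begin{theoremintro}[See Theorem \ref{critth}]
If $X$ is homogeneous, then all sufficiently fine charts $X[\sigma]$ are regular with simple normal crossings boundary, and $X$ is dominated by an snc model with the same generic fiber.
\end{theoremintro}

In Section \ref{linesec} we construct homogeneous models of $(\PP^1)^n$, and in Section \ref{curvesec} we pass to tame covers. Extracting roots of monomials, and removing stabilizers by torification, are techniques of Abramovich, Temkin and W{\l}odarczyk \cite{ATW}; see also Bergh \cite{Ber}. Our roots have order divisible by the residue characteristic, so we work with torus actions and apply the torification theorem of \cite{AT} directly. The generic points of strata are treated in Appendix \ref{app}. It adapts to our setting the uniformization of Abhyankar valuations due to Knaf and Kuhlmann \cite{KK}, Temkin \cite[\S5]{Tem} and Cutkosky \cite{Cut}.

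\section{Root charts and torification}\label{chartsec}

\subsection{Charts}
Let $X$ be an excellent normal integral scheme with function field $F$, and let $(D_\alpha)_{\alpha\in\Lambda}$ be a finite family of effective Cartier divisors on $X$.

\subsubsection{Frames}
A \emph{frame} is a linearly independent tuple $\sigma=(v_1,\dots,v_r)$ in $\NN^\Lambda$. Its subtuples are its \emph{faces}. We regard $m\in\QQ^\Lambda$ as a linear form, and let $\sigma^\vee$ be the cone of forms that are non-negative on all $v_j$. We attach a variable $s_j$ to $v_j$ and write
$$s^m=\prod_j s_j^{\langle m,v_j\rangle}$$
whenever the exponents are integers.

A statement holds for \emph{all sufficiently fine} frames if there are finitely many linear forms and an integer $d\ge1$ with the following property: the statement holds for $\sigma$ as soon as each of these forms lies in $\sigma^\vee\cup-\sigma^\vee$ and each $v_j$ is divisible by $d$. Such conditions pass to faces, and finitely many of them can be imposed at once. For example, given finitely many forms $m$, on a sufficiently fine frame the monomials $s^m$ are defined and totally ordered by divisibility.

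\subsubsection{The chart of a frame}
Suppose that $X=\Spec A$ and $D_\alpha=V(\delta_\alpha)$. Put $u_\alpha=\delta_\alpha/\prod_js_j^{v_{j\alpha}}$. We define $X[\sigma]$ as the spectrum of the integral closure of
$$A[s_1,\dots,s_r,\ u_\alpha^{\pm1}\ (\alpha\in\Lambda)]$$
in $F(s_1,\dots,s_r)$. By excellence this closure is finite. The definition does not depend on the equations $\delta_\alpha$ and commutes with localization, so it makes sense for any $X$. The grading by degree in the $s_j$ gives an action of $\GG_m^r$. Points of $X[\sigma]$ at which all $s_j$ vanish are called \emph{central}.

\subsubsection{Three identities}\label{identsec}
Comparing generators gives the following.

(a) If $\sigma$ is a face of $\tau$, then the locus in $X[\tau]$ where the additional variables are invertible is the product of $X[\sigma]$ with a split torus.

(b) Let $\sigma'=(v'_j)$ be a frame with $v'_j=\sum_i a_{ji}v_i$ and $a_{ji}\in\NN$. The vectors $a_j$ form a frame $a$ for the scheme $X[\sigma]$ with the divisors $V(s_i)$, and
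$$X[\sigma][a]=X[\sigma']\times\GG_m^r.$$
The coordinates on the torus are $w_i=s_i/\prod_j(s'_j)^{a_{ji}}$.

(c) The ring of invariants of $X[\sigma]$ is the integral closure $A_\sigma$ of $A[\delta^m: m\in\sigma^\vee\cap\ZZ^\Lambda]$ in $F$.

\subsubsection{Good points}
A point $y\in X[\sigma]$ is \emph{good} if its local ring is regular and the $s_j$ vanishing at $y$ form part of a regular system of parameters. Generizations of good points are good.

\begin{lemma}\label{snclem}
Suppose that $X=\Spec A$ is regular and that, at every point, the $\delta_\alpha$ vanishing there form part of a regular system of parameters. Then for every frame $\sigma$,
$$X[\sigma]=\Spec A[s,u^{\pm1}]\big/\big(\delta_\alpha-u_\alpha\textstyle\prod_js_j^{v_{j\alpha}}\big)_{\alpha\in\Lambda},$$
and all its points are good.
\end{lemma}
\begin{proof}
Let $y$ be a point of the right hand side, and reduce modulo the $s_j$ vanishing at $y$. If $\delta_\alpha(y)=0$, the equation with index $\alpha$ becomes $\delta_\alpha=0$. Otherwise it can be solved for $u_\alpha$. So these $s_j$, together with all the equations, form part of a regular system of parameters of $A[s,u^{\pm1}]$ at $y$.

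The quotient ring is therefore regular, and the $s_j$ are not zero divisors in it. It embeds in its localization $A[\delta^{-1}][s^{\pm1}]$, and being normal it is the ring of $X[\sigma]$.
\end{proof}

\subsection{From charts to models}
Now let $X$ be a normal model and let the $D_\alpha$ be supported on the closed fiber.

\subsubsection{Gluing}\label{gluesec}
We glue charts as in Cox's construction \cite{Cox}. By a \emph{framed fan} $\Sigma$ we mean a projective simplicial subdivision of $\RR_{\ge0}^\Lambda$, with a non-zero lattice vector chosen on each ray. Each of its cones is then a frame. Any given fineness conditions hold for all cones of some framed fan: cut by the hyperplanes, triangulate projectively, and multiply the primitive vectors by $d$.

Let $T$ be the split torus with one coordinate for each ray. For each cone $\sigma$, multiply $X[\sigma]$ by the factors of $T$ corresponding to the rays outside $\sigma$. By \S\ref{identsec}(a) these schemes glue to a $T$-scheme $X[\Sigma]$, whose generic fiber is $X_K\times T$. By \S\ref{identsec}(c) there is an affine quotient morphism $X[\Sigma]\to X_\Sigma$, where $X_\Sigma$ is glued from the schemes $\Spec A_\sigma$. As $\Sigma$ is projective, $X_\Sigma$ is the normalized blowing up of $X$ along an ideal generated by monomials in the $\delta_\alpha$.

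\subsubsection{Torification}
A \emph{vertical modification} is a morphism of models which is an isomorphism over $K$ and has a relatively ample Cartier divisor supported on the closed fiber. Compositions of vertical modifications are again such. We use three published results, in which toroidal means logarithmically regular.

(T1) Let a diagonalizable group $G$ act on a toroidal scheme $(W,E)$. Suppose that the action is relatively affine, that the stabilizers act trivially on the characteristic monoids, and that the action is free on a dense strongly equivariant open subset $U$. Then the action becomes toroidal after blowing up an ideal locally generated by invariants and adding the exceptional divisor to the boundary. This ideal is trivial on $U$ if the action on $U$ is toroidal. See \cite[Theorem 1.1.2]{AT}.

(T2) The quotient of a toroidal scheme by a relatively affine toroidal action of a diagonalizable group is toroidal. See \cite[Theorem 1.1.3]{AT}.

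(T3) A noetherian toroidal scheme has a logarithmic blowing up which is regular with simple normal crossings boundary. See \cite[\S10]{Kat} and \cite[\S5]{Niz}.

\begin{lemma}\label{torlem}
Let a split torus $T$ act on a regular integral scheme $W$ of finite type over $R$, with an affine quotient morphism $W\to Z$ onto a model $Z$. Suppose that $W_K=Z_K\times T$. Suppose also that the reduced closed fiber of $W$ is a simple normal crossings divisor which is a sum of $T$-invariant regular divisors. Then there is a vertical modification $Z'\to Z$ with $Z'$ an snc model.
\end{lemma}
\begin{proof}
Apply (T1) with $U=W_K$. The quotient of the resulting blowing up is the blowing up of $Z$ along the invariant part of the ideal, which is trivial on $Z_K$. By (T2) this quotient is toroidal, and its boundary is the closed fiber. Now apply (T3).
\end{proof}

\section{Homogeneous models}\label{homsec}

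\subsection{Maximal points}

\subsubsection{Marked models}
A \emph{marked model} is a normal model $X$ of a smooth projective variety of dimension $n$, with effective Cartier divisors $D_0=V(\pi),D_1,\dots,D_l$ supported on the closed fiber. We always take $\delta_0=\pi$.

The chart of the empty frame is $X_K$. If $\sigma$ has length $r\ge1$, then a central point $y\in X[\sigma]$ lies in the closed fiber. The existence of such a point forces $u_0$ to have non-zero weight for the action of $\GG_m^r$. The dimension formula gives
\begin{equation}\label{dimeq}
\dim\cO_{X[\sigma],y}+\trdeg_kk(y)=n+r+1.
\end{equation}
In the rest of this section and in the next, central points are considered only for non-empty frames.

\begin{lemma}\label{dimlem}
If $\sigma$ is sufficiently fine, then $\trdeg_kk(y)\le n+1$ for every central point $y\in X[\sigma]$.
\end{lemma}
\begin{proof}
Cover $X$ by finitely many affine opens $\Spec R[a_1,\dots,a_q]$ on which the $D_\alpha$ are principal. Any $n+1$ members $x_0,\dots,x_n$ of the list $a_1,\dots,a_q,\delta_1,\dots,\delta_l$ satisfy a relation
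$$\sum_Ic_I\pi^{k_I}x^I=0,\qquad c_I\in R^\times,$$
with distinct multi-indices $I$. Let $\tilde x_i$ be $x_i$ if it is one of the $a_j$, and $u_\alpha$ if it is $\delta_\alpha$. On $X[\sigma]$ the term with index $I$ equals $c_Iu_0^{k_I}\tilde x^Is^{m_I}$, where the form $m_I$ does not depend on $\sigma$.

For sufficiently fine $\sigma$ the monomials $s^{m_I}$ are totally ordered by divisibility. Divide by the smallest one and evaluate at $y$. This gives a non-trivial relation among the $\tilde x_i(y)$ over $k(u_0(y))$. Since $k(y)$ is algebraic over the field generated by the values of the $a_j$ and $u_\alpha$, its transcendence degree over $k(u_0(y))$ is at most $n$.
\end{proof}

\subsubsection{Regularity at maximal points}
A central point $y$ is \emph{maximal} if $\trdeg_kk(y)=n+1$. Suppose that $\sigma$ satisfies the conclusion of Lemma \ref{dimlem}. By \eqref{dimeq} all central points have codimension at least $r$, with equality for the maximal ones. So a maximal point is a generic point of $V(s_1,\dots,s_r)$, and the $s_j$ form a system of parameters there. In particular there are finitely many maximal points.

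\begin{lemma}\label{maxlem}
If $\sigma$ is sufficiently fine, then every maximal point of $X[\sigma]$ is good.
\end{lemma}
\begin{proof}
Fix a framed fan $\Sigma_0$ whose cones satisfy Lemma \ref{dimlem}. For each cone $\sigma_0$ of $\Sigma_0$ and each maximal point $y_0\in X[\sigma_0]$, Theorem \ref{appth} applies to the local ring of $y_0$ with the parameters $s_i$.

A sufficiently fine $\sigma$ lies in a cone of $\Sigma_0$. Let $\sigma_0$ be the smallest such cone and let $r_0$ be its length. We can assume that the coordinates of $\sigma$ with respect to $\sigma_0$ form an integral frame $a$, which is fine enough for Theorem \ref{appth} at all maximal points of $X[\sigma_0]$.

Let $y\in X[\sigma]$ be maximal, and let $\tilde y$ be the generic point of $\{y\}\times\GG_m^{r_0}$ in $X[\sigma]\times\GG_m^{r_0}=X[\sigma_0][a]$. Its image $y_0\in X[\sigma_0]$ is central, by minimality of $\sigma_0$. The field $k(\tilde y)$ has transcendence degree $n+1+r_0$ over $k$, and it is algebraic over $k(y_0)(w_1,\dots,w_{r_0})$. By Lemma \ref{dimlem}, $y_0$ is maximal and the $w_i(\tilde y)$ are algebraically independent over $k(y_0)$. So $\tilde y$ is good by Theorem \ref{appth}, and hence so is $y$.
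\end{proof}

\subsection{The criterion}

\subsubsection{Movable points}
A central point $y\in X[\sigma]$ is \emph{movable} if there are smooth morphisms $q_1,q_2\colon U\to X[\sigma]$ and a point $\zeta\in U$ such that $q_1(\zeta)=y$, the point $q_2(\zeta)$ is maximal, and $q_1^*s_j$ differs from $q_2^*s_j$ by a unit for each $j$. A marked model is \emph{homogeneous} if all central points of all sufficiently fine charts are movable.

\begin{theorem}\label{critth}
Let $X$ be a homogeneous marked model.

(i) If $\sigma$ is sufficiently fine, then every point of $X[\sigma]$ is good.

(ii) There is a vertical modification $X'\to X$ with $X'$ an snc model.
\end{theorem}
\begin{proof}
Since $X_K$ is regular, \S\ref{identsec}(a) reduces (i) to the case of central points. A central point is good exactly when $s_1,\dots,s_r$ is a regular sequence there with regular quotient. This condition ascends and descends along smooth morphisms, so (i) follows from Lemma \ref{maxlem}. For (ii), apply Lemma \ref{torlem} to $X[\Sigma]\to X_\Sigma$ for a sufficiently fine framed fan $\Sigma$.
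\end{proof}

\begin{example}
We illustrate the role of roots of order $p$. Let $R=k[\pi]_{(\pi)}$ in characteristic $p$, and consider the fiber square of the regular surface $\pi=x^p+yx^{p+1}$. After the substitution $x_2=x_1(1+w)$ its equation becomes
$$w^p=x_1y',\qquad y'=y_1-y_2(1+w)^{p+1}.$$
Along the divisor $x_1=0$ this threefold is singular exactly where $y_1=y_2$. So the singular locus is not a product of subsets of the factors. Now put $x_1=us^p$ and normalize. With $w=sw'$ we get $w'^p=uy'$, which is regular along all of $s=0$.
\end{example}

\section{Products of lines}\label{linesec}

\subsection{The marked model}

\subsubsection{Ideals on one line}\label{idealsec}
Start with a finite set of non-zero binary forms over $R$, containing a form $g$ whose zero scheme in $\PP^1_K$ is \'etale. Let $\Phi$ be the set of all their non-zero mixed Hasse derivatives, including those of order zero. Closing a family of polynomials under differentiation is a device familiar from Cohen's cell decomposition \cite{Coh}.

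On either standard affine chart, with coordinate $x$, we identify forms with polynomials and write
$$f(x+z)=\sum_{j\ge0}\partial^{[j]}f(x)\,z^j,\qquad g'=\partial^{[1]}g.$$
If $f\in\Phi$ and $\partial^{[j]}f\ne0$, then $\partial^{[j]}f=b_{f,j}f_j$, where $f_j\in\Phi$ and $b_{f,j}$ is a binomial coefficient which is non-zero in $R$.

Choose $N\ge1$ such that $\pi^N\in(g,g')\subset R[x]$ on both charts. Every large $N$ will do. Consider the following ideals on $\PP^1_R$:
$$J_f=(f,\pi^{2N})\quad(f\in\Phi),\qquad J_*=(g,\pi^{3N}).$$

\subsubsection{The product}\label{prodsec}
Choose such data on each of $n$ lines. Let $X$ be the normalized blowing up of $(\PP^1_R)^n$ along the product of the pullbacks of all these ideals. We mark $X$ by $V(\pi)$ and by the divisors which these ideals define. On $X[\sigma]$ each such ideal $J$ is generated by a monomial in the $s_j$, which we denote by $s^J$. Every non-zero element of $R$ is also a unit times a monomial.

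Fix a central point $y\in X[\sigma]$ with local ring $(\cO,\fm)$. On the $i$th line choose a standard chart containing the image of $y$, with coordinate $x_i$. Let $B\subset\cO$ be the $R$-algebra generated by the $s_j$, the $x_i$, and the elements $f/s^J$ and $\pi^c/s^J$ for each of our ideals $J=(f,\pi^c)$. For each $J$, one of the last two elements is a unit in $\cO$ and can serve as the corresponding $u_\alpha$. Their ratio is the coordinate on a chart of the blowing up of $J$. Hence $\cO$ is a localization of the integral closure of $B$.

\subsection{Translations}

\subsubsection{Admissible radii}
Let $\rho\in\cO$ be zero or a monomial in the $s_j$. We say that $\rho$ is \emph{admissible} for the $i$th line if
$$\rho^j\,\partial^{[j]}f(x_i)\in J\cO$$
for every $j\ge1$ and each of the ideals $J=(f,\pi^c)$ of that line. Let $\cO'$ be the local ring of $X[\sigma]\times\bA^n$ at $(y,0)$, and let $z_1,\dots,z_n$ be the coordinates on $\bA^n$.

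\begin{lemma}\label{translem}
Let $\rho_i$ be admissible for the $i$th line, for $1\le i\le n$. Let $\theta$ be the automorphism of $K(x,s,z)$ over $K(s,z)$ with $\theta(x_i)=x_i+\rho_iz_i$.

(i) $\theta$ restricts to an automorphism of $\cO'$ which is the identity modulo $(z)$.

(ii) The derivations $\rho_i\,\partial/\partial x_i$ preserve $\cO$.
\end{lemma}
\begin{proof}
Admissibility and Taylor's formula give $\theta(B)\subset\cO[z]$. Since $\cO'$ is normal, $\theta$ maps the integral closure of $B$ into $\cO'$. For any $h\in K(x,s)$ we have
$$\theta(h)\equiv h+\sum_i\rho_i\frac{\partial h}{\partial x_i}z_i\pmod{(z)^2}.$$
So an element of this integral closure which is invertible in $\cO$ is sent to a unit of $\cO'$. Thus $\theta(\cO)\subset\cO'$, and in the same way $\theta(\cO')\subset\cO'$. The argument applies equally to $\theta^{-1}$, which proves (i). Part (ii) is read off from the linear terms.
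\end{proof}

\subsubsection{The largest radius}
The next lemma concerns a single line, so we drop the index $i$.

\begin{lemma}\label{radiuslem}
Suppose that $\sigma$ is sufficiently fine.

(i) There are an admissible $\rho$ and an element $h$, equal to $x$ or to some $f/s^J$, such that $h(x+\rho z)\in\cO[z]$ is non-constant modulo $\fm$.

(ii) If $g/s^{J_*}\in\fm$, then there is an admissible $\rho$ for which $\rho g'/s^{J_*}$ is a unit.
\end{lemma}
\begin{proof}
All ideals are taken in $\cO$. Admissibility with respect to the $J_f$ follows from the conditions
\begin{equation}\label{cond1}
b_{f,j}\,\rho^jJ_{f_j}\subset J_f\qquad(f\in\Phi,\ j\ge1,\ \partial^{[j]}f\neq0).
\end{equation}
To treat $J_*$ we distinguish two cases. As $J_g$ is principal, either $\pi^{2N}\in(g)$ or $g\in\pi^{2N}\fm$. In the first case $J_*=J_g=(g)$, and no further condition is needed.

In the second case, $\pi^N\in(g,g')$ implies $\pi^N\in(g')$. Hence $J_{g'}=(g')$ and $J_*\subset(\pi^{2N})\subset(g')^2$. In this case we add the condition
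\begin{equation}\label{cond2}
\rho J_{g'}\subset J_*.
\end{equation}
It implies $\rho\in(g')$, so $\rho^j\in(\rho g')\subset J_*$ for $j\ge2$. Thus \eqref{cond1} and \eqref{cond2} together make $\rho$ admissible.

(i) Each condition says that $\rho$ is divisible by $s^m$, where $m$ belongs to a finite list of rational forms independent of $\sigma$ and $y$. For sufficiently fine $\sigma$ these monomials are defined and, together with $1$, are totally ordered by divisibility. Let $\rho$ be the largest among $1$ and the monomials of the conditions in force.

If $\rho=1$, take $h=x$. Otherwise $\rho\in\fm$, because $y$ is central, and one of the conditions is an equality. If it is \eqref{cond2}, take $h=g/s^{J_*}$. The coefficient of $z$ in $h(x+\rho z)$ is then a unit. If it is \eqref{cond1}, then $J_f$ is generated by $\rho^j\partial^{[j]}f$ and $b_{f,j}\rho^j\pi^{2N}$. The second element lies in $\fm J_f$, so the first one generates $J_f$. Hence for $h=f/s^{J_f}$ the coefficient of $z^j$ is a unit.

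(ii) Here $g$ does not generate $J_*$. So we are in the second case, and $J_*=(\pi^{3N})$. The monomial $\rho=s^{J_*}/s^{J_{g'}}$ is a unit times $\pi^{3N}/g'$, and so lies in $(\pi^{2N})$. It therefore satisfies \eqref{cond1}, and it satisfies \eqref{cond2} with equality.
\end{proof}

\subsubsection{Homogeneity and transversality}
Let $g_i$ and $J_{*,i}$ be the form $g$ and the ideal $J_*$ of the $i$th line. The functions $g_i/s^{J_{*,i}}$ define a divisor $H_i\subset X[\sigma]$, whose generic fiber is the pullback of $V(g_i)$.

\begin{theorem}\label{lineth}
Let $X$ be the marked model of \S\ref{prodsec}.

(i) $X$ is homogeneous.

(ii) If $\sigma$ is sufficiently fine, then $X[\sigma]$ is regular. At each of its points, the $s_j$ and the equations of the $H_i$ which vanish there form part of a regular system of parameters.
\end{theorem}
\begin{proof}
(i) Given a central point $y$, choose $\rho_i$ and $h_i$ for each line by Lemma \ref{radiuslem}(i). The automorphism $\theta$ of Lemma \ref{translem} spreads out to an open immersion of a neighborhood $U$ of $(y,0)$ into $X[\sigma]\times\bA^n$. Let $q_1\colon U\to X[\sigma]$ be the projection, and let $q_2$ be this immersion followed by the projection. Both are smooth, and they pull back the $s_j$ and $u_0$ to the same functions.

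Let $\zeta$ be the generic point of $\{y\}\times\bA^n$. Then $y'=q_2(\zeta)$ is a central point generizing $y$. In $k(\zeta)=k(y)(z)$ the elements $h_i(y')$ become non-constant polynomials in distinct variables. So they are algebraically independent over $k(y)$, and in particular over $k(u_0(y'))$. If $u_0(y')$ is transcendental over $k$, then $y'$ is maximal by Lemma \ref{dimlem}, and we are done.

Otherwise replace $U$ by $U\times\GG_m^r$ and compose $q_2$ with the action. The generic point of $\{\zeta\}\times\GG_m^r$ is sent to a central point $y''$ generizing $y'$. Since $u_0$ has non-zero weight, $u_0(y'')$ is transcendental over $k$, and so $y''\ne y'$. Hence $\trdeg_kk(y'')>\trdeg_kk(y')\ge n$, and $y''$ is maximal.

(ii) On the generic fiber the claim holds because each $V(g_i)$ is \'etale over $K$. By \S\ref{identsec}(a) it remains to treat a central point $y$, which is good by Theorem \ref{critth}. Suppose that $y\in H_i$. By Lemmas \ref{radiuslem}(ii) and \ref{translem}(ii), there is a derivation of $\cO$ which sends the equation of $H_i$ to a unit, and kills the $s_j$ and the equations of the other $H_{i'}$. Derivations map $\fm^2$ into $\fm$. So the equation of $H_i$ cannot occur in a linear relation among our elements in $\fm/\fm^2$. Since the $s_j$ are independent, there is no relation at all.
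\end{proof}

\section{Products of curves}\label{curvesec}

\subsection{The main theorem}

\subsubsection{Tame covers}
The examples in the introduction are checked over the strict henselization of a discrete valuation ring. There an extension is tame if its degree is invertible, or if it is generated by a root of invertible order. A curve of genus $g\ge2$ with a rational point $P$ has a map to the line of degree at most $g$, given by two sections of $\omega_C(-(g-2)P)$. So it is a tame cover of the line when $g!\in R^\times$.

\begin{lemma}\label{branchlem}
The reduced branch locus of a tame cover $\varphi\colon C\to\PP^1_K$ is \'etale over $K$.
\end{lemma}
\begin{proof}
Let $P\in C$ have ramification index $e>1$. By tameness the different has exponent $e-1$ at $P$, and the residue fields of $P$ and $\varphi(P)$ have the same inseparable degree $q$ over $K$. Both curves are smooth, so uniformizers at these points vanish to order $q$ at the geometric points above them. At a geometric point above $P$ the ramification index is therefore $e$, and the different has exponent $(e-1)q$. As $e$ is invertible in $K$, this exponent equals $e-1$. Thus $q=1$.
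\end{proof}

\subsubsection{Resolution of the fiber product}
Logarithmic smoothness of a model refers to the logarithmic structures defined by the closed fibers.

\begin{theorem}\label{mainth}
Let $\cC_1,\dots,\cC_n$ be models of curves $C_1,\dots,C_n$. Suppose that for each $i$ either $C_i$ is a tame cover of the line or $\cC_i$ is logarithmically smooth. Then there is a vertical modification $Z'\to\cC_1\times_R\dots\times_R\cC_n$ with $Z'$ an snc model.
\end{theorem}
\begin{proof}
Until Step 5 we assume that every $C_i$ is given with a tame cover $\varphi_i\colon C_i\to\PP^1_K$.

\emph{Step 1: choice of the data.} We use flattening \cite[I, 5.2.2 and 5.7.12]{RG}. After blowing up $\cC_i$ in its closed fiber, we can assume that $\varphi_i$ extends to $\cC_i\to\PP^1_R$. There is then an ideal $I_i$ on $\PP^1_R$, trivial over $K$, whose blowing up makes the strict transform of $\cC_i$ flat, and hence finite. The normalization of this blowing up in $K(C_i)$ maps to $\cC_i$.

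Apply \S\ref{idealsec} to a set of binary forms generating $I_i$, together with a form $g_i$ defining the reduced branch locus of $\varphi_i$. This is allowed by Lemma \ref{branchlem}. Take $N$ so large that $\pi^{2N}\in I_i$. Then $I_i$ is a sum of ideals $J_f$.

Let $X$ be the resulting marked model, with function field $F$. Choose fineness conditions which ensure Theorem \ref{lineth}(ii) and make the $\delta_\alpha$ totally ordered by divisibility in each $A_\sigma$. Let $\Sigma_1$ be a framed fan satisfying them. Let $\Sigma$ be obtained by multiplying its vectors by $e=(\max_i\deg\varphi_i)!$. Then $\Sigma$ satisfies the same conditions, and each $I_i$ is invertible on $X_\Sigma$. Put $Y=X[\Sigma]$.

\emph{Step 2: vertical ramification.} Let $W_i$ be the normalization of $Y$ in its cover $C_i\times_{\PP^1_K}Y_K$. We claim that $W_i\to Y$ is \'etale over the generic points of the closed fiber.

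Let $\ord$ be the valuation of such a point. Up to a torus factor the point lies in $X[ev]$, for a vector $v$ of $\Sigma_1$. By \S\ref{identsec}(b) and Lemma \ref{snclem}, the scheme $X[ev]\times\GG_m$ is obtained from $X[v]$ by adjoining $s'$ and $w^{\pm1}$ with $s=w(s')^e$. So on $F$ the valuation $\ord$ is $e$ times the valuation of a component of $V(s)\subset X[v]$.

Consequently $\ord$ restricts to a discrete valuation of $K(x_i)$, non-negative on $R$, whose uniformizer $t$ has $\ord(t)\in e\ZZ$. Over the corresponding strict henselization, $\varphi_i$ is split by roots of $t$ whose orders are invertible and divide $e$. These roots exist in the strict henselization at $\ord$. This proves the claim.

\emph{Step 3: the cover is regular.} By Step 2 and purity of the branch locus, $W_i\to Y$ is \'etale outside the regular divisor $H_i$. It is tamely ramified along $H_i$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, it is \'etale locally a disjoint union of covers $t^c=h_i$, where $h_i$ is an equation of $H_i$.

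Let $W=W_1\times_Y\dots\times_YW_n$. By Theorem \ref{lineth}(ii), $W$ is regular, and at each of its points the $s_j$ vanishing there form part of a regular system of parameters. It is finite and flat over $Y$, with generic fiber $C_1\times\dots\times C_n\times T$. So $W$ is the normalization of $Y$ in this generic fiber, and $T$ acts on it.

\emph{Step 4: the quotient.} The quotient of $W$ by $T$ is the normalization $Z$ of $X_\Sigma$ in the function field of $C_1\times\dots\times C_n$. It is a model of this product, and it maps to each $\cC_i$ by Step 1. Lemma \ref{torlem} gives a vertical modification $Z'\to Z$ with $Z'$ an snc model.

The morphism $Z'\to(\PP^1_R)^n$ is composed of finite morphisms and vertical modifications. So it has a relatively ample divisor supported on the closed fiber. This divisor is also ample relative to $\cC_1\times_R\dots\times_R\cC_n$.

\emph{Step 5: logarithmically smooth factors.} In general, first construct $Z'$ for the factors which are tame covers. Then form its fine and saturated product over $R$ with the remaining $\cC_i$. This product is logarithmically smooth over $Z'$, so it is toroidal by \cite[Theorem 8.2]{Kat}. It is finite over the ordinary fiber product, and its boundary is the closed fiber. We conclude by (T3).
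\end{proof}

\subsection{Applications}

\subsubsection{Dedekind bases}
Semistable curves are logarithmically smooth, so the following theorem contains Theorem 2(i).

\begin{theorem}\label{globalth}
Let $S$ be an excellent noetherian integral regular scheme of dimension one. Let $\cC_1,\dots,\cC_n$ be flat projective $S$-schemes whose generic fibers are curves. Suppose that the hypothesis of Theorem \ref{mainth} holds over the local ring of each closed point of $S$. Then there is a projective morphism $Z\to P=\cC_1\times_S\dots\times_S\cC_n$ such that

(i) $Z$ is regular and its reduced closed fibers have simple normal crossings,

(ii) $Z\to P$ is an isomorphism over the open subset of $S$ above which $P$ is smooth.
\end{theorem}
\begin{proof}
There are finitely many points $b\in S$ above which $P$ is not smooth. For each of them, Theorem \ref{mainth} gives a modification over $\cO_{S,b}$. It spreads out to a neighborhood of $b$ and is an isomorphism away from $b$, so these modifications glue. The sum of their relatively ample vertical divisors is relatively ample for $Z\to P$.
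\end{proof}

\subsubsection{Wild quotients}

\begin{theorem}\label{quotth}
Let a finite group $G$ act on curves $C_0,\dots,C_n$ over an algebraically closed field of characteristic $p>2$. Suppose that the action on $C_0$ is faithful and that $C_1,\dots,C_n$ are hyperelliptic. Then there is a projective birational morphism from a smooth variety to $Q=(C_0\times\dots\times C_n)/G$.
\end{theorem}
\begin{proof}
Put $S=C_0/G$ and $\cC_i=(C_0\times C_i)/G$. As $C_0\to S$ is generically a $G$-torsor, the generic fiber of $\cC_i\to S$ is a twisted form of $C_i$. Its canonical map is a double cover of a conic, and this conic is a line by Tsen's theorem. So Theorem \ref{globalth} gives a regular $Z\to P$. The morphism $Q\to P$ is finite and birational and $Q$ is normal. Hence $Z\to P$ factors through $Q$.
\end{proof}

\appendix

\section{Uniformization at maximal points}\label{app}

Let $A$ be a normal local domain which is essentially of finite type over $R$ and dominates $R$. Let $E$ be its fraction field and $k_A$ its residue field. Let $\delta_1,\dots,\delta_r$ be a system of parameters such that $\pi$ is a unit times a monomial in the $\delta_i$. We equip $X=\Spec A$ with the divisors $V(\delta_i)$.

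\subsection{One valuation}

\subsubsection{The stability theorem}
A valued field is \emph{defectless} if the fundamental equality $\sum e_if_i=\deg$ holds for all its finite extensions. Since $R$ is excellent, $K$ is defectless. We use Kuhlmann's theorem \cite[Theorem 1.1]{Kuh}: a finitely generated valued extension of a defectless field is defectless, provided that its transcendence degree is the sum of the transcendence degree of the residue extension and the rational rank of the quotient of the value groups.

\subsubsection{Regular local rings}
Let $\Omega$ be the set of valuations $\nu$ of $E$ which dominate $A$ and for which the $\nu(\delta_i)$ are linearly independent over $\QQ$.

\begin{lemma}\label{vallem}
Let $\nu\in\Omega$ have value group $\Gamma$. There is a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma$, consisting of positive elements and generating a monoid $P$ that contains all $\nu(\delta_i)$, with the following properties. Let $A_P$ be the integral closure of $A[\delta^m:\nu(\delta^m)\in P]$ in $E$, and let $C$ be its localization at the center of $\nu$.

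(i) $C$ is regular, with regular parameters $t_j$ of values $\gamma_j$, and its residue field is finite over $k_A$.

(ii) Each $\delta_i$ is a unit of $C$ times a monomial in the $t_j$.
\end{lemma}
\begin{proof}
\emph{Step 1: a monomial subfield.} Let $z_1,\dots,z_q\in A$ lift a transcendence basis of $k_A$ over $k$. We can assume that $\delta_1$ occurs in the monomial expression of $\pi$. Put $x_1=\pi$ and $x_i=\delta_i$ for $i>1$. The values $\nu(x_i)$ are independent.

A non-zero polynomial in $z,x_2,\dots,x_r$ over $R$ can be written as $\sum c_m(z)x^m$, with distinct $m\in\NN^r$ and $c_m\in R[z]\smallsetminus\pi R[z]$. Its value is the least of the $\nu(x^m)$. So $E_0=K(z,x_2,\dots,x_r)$ is purely transcendental of degree $q+r-1$. The restriction $\nu_0$ of $\nu$ to $E_0$ has value group $\Gamma_0=\bigoplus\ZZ\nu(x_i)$ and residue field $k(z)$.

By the dimension formula $E/E_0$ is finite. In particular $\Gamma$ is free of rank $r$. Let $e$ and $f$ be the ramification index and residue degree of $\nu$ over $\nu_0$. By the stability theorem the extension of henselizations has degree $[E^h:E_0^h]=ef$.

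\emph{Step 2: approximation.} Let $P$ run over the monoids generated by bases of $\Gamma$ consisting of positive elements. Any finite set of positive elements lies in some $P$. Indeed, choose a complete regular fan on whose cones these elements have constant sign, and take a maximal affine chart of its toric variety containing the center of the monomial valuation defined by the order of $\Gamma$. So the monoids $P$ form a filtered family. We only consider those containing all $\nu(\delta_i)$.

Let $B$ be the localization of $R[z][x^m:\nu(x^m)\in P]$ at the center of $\nu_0$. Its maximal ideal is generated by the non-trivial monomials, its residue field is $k(z)$, and its dimension is $r$. Let $B'$ be the integral closure of $B$ in $E$, which is finite over $B$. We define $C$ as the localization of $B'$ at the center of $\nu$, and identify it with the ring of the statement in Step 4.

By Step 1, the union of the rings $B$ is the valuation ring of $\nu_0$. So the union of the rings $B'$ is its integral closure, whose localizations at maximal ideals are the valuation rings of the extensions of $\nu_0$. In particular, the union of the rings $C$ is the valuation ring of $\nu$.

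Fix elements $\eta_1,\dots,\eta_r\in E$ whose values form a basis of $\Gamma$. For large $P$ the following hold:
\begin{itemize}
\item $C$ contains $A$ and has the same residue field as $\nu$;
\item no other extension of $\nu_0$ has the same center on $B'$;
\item each $\eta_j^e$ is a unit of $C$ times a Laurent monomial in $x$.
\end{itemize}
Fix such a $P$, with basis $\gamma_j$. Let $t_j$ be the Laurent monomial in $\eta$ of value $\gamma_j$. Then $t_j^e$ is a unit times the monomial $x^{m_j}$ of value $e\gamma_j$. Since $C$ is normal, $t_j\in C$.

\emph{Step 3: multiplicities.} The ideal $I=(x^{m_1},\dots,x^{m_r})$ is a parameter ideal of $B$. It contains every monomial whose value has some coordinate at least $e$ in the basis $\gamma$. The number of remaining monomials is $[\Gamma_0:e\Gamma]=e^{r-1}$. Hence the multiplicity satisfies
$$\mult(I)\le\operatorname{length}(B/I)\le e^{r-1}.$$
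The henselization $C^h$ is a direct factor of $B'\otimes_BB^h$. By the second property above, $C^h\otimes_{B^h}E_0^h=E^h$. So $C^h$ is a finite module of rank $ef$ over the normal domain $B^h$. Computing its multiplicity in two ways, see \cite[Theorem 14.8]{Mat}, gives
$$f\cdot\mult(IC)=ef\cdot\mult(I)\le fe^r.$$
On the other hand $IC=(t_1^e,\dots,t_r^e)$, so $\mult(IC)=e^r\mult(t_1,\dots,t_r)$. Therefore the parameter ideal $(t_1,\dots,t_r)$ has multiplicity one, and so does $C$.

The completion of $C$ is a domain, since $C$ is excellent and normal. By Nagata's criterion \cite[(40.6)]{Nag}, $C$ is regular. Then $C/(t_1,\dots,t_r)$ has length one, which proves (i).

\emph{Step 4: comparison with $A_P$.} Divide $\delta_i$ by the monomial in $t$ of the same value. A power of the quotient is a unit of $C$ times a monomial in $x$ of value zero, so it is a unit. This proves (ii), and shows that $A_P\subset C$.

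Conversely, every monomial in $x$ is a unit of $A$ times a monomial in $\delta$. So the localization of $A_P$ at the center of $\nu$ contains $B$. Being normal it contains $B'$, and hence $C$.
\end{proof}

\subsection{All valuations at once}

\begin{theorem}\label{appth}
The following holds for all sufficiently fine frames $\sigma$ in $\NN^r$. Let $y\in X[\sigma]$ be a central point over the closed point of $X$, such that $u_1(y),\dots,u_r(y)$ are algebraically independent over $k_A$. Then $y$ is good.
\end{theorem}
\begin{proof}
\emph{Step 1: compactness.} The space of valuation rings of $E$ is compact in the constructible topology, and $\Omega$ is closed in it. For $C$ as in Lemma \ref{vallem}, the valuations in $\Omega$ dominating $C$ form an open subset, because $C$ is the localization of a finitely generated $A$-algebra at a maximal ideal. So there are finitely many triples $(\nu,P,C)$ such that each element of $\Omega$ dominates one of the rings $C$.

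For each triple choose generators of the monoid $\{m\in\ZZ^r:\nu(\delta^m)\in P\}$. We require that each generator has constant sign on $\sigma$, and that the vectors of $\sigma$ are divisible by the index of $\sum\ZZ\nu(\delta_i)$ in the value group of $\nu$.

\emph{Step 2: frames of length $r$.} We show that for such $\sigma$ every central point $y$ is good. Let $\fq$ be its image in $\Spec A_\sigma$. It contains $\delta^m$ for every non-zero lattice point $m\in\sigma^\vee$. Let $\mu_1,\dots,\mu_r$ be such monomials lying on the edges of $\sigma^\vee$. The ring $A_\sigma/(\mu)$ is Artinian, and $(A_\sigma)_\fq$ has dimension $r$ by the dimension formula. So the $\mu_i$ form a system of parameters at $\fq$.

Choose primes $0=\fq_0\subset\dots\subset\fq_r=\fq$ with $\mu_i\in\fq_i\smallsetminus\fq_{i-1}$. There is a valuation ring of $E$ dominating $(A_\sigma)_\fq$ which has a chain of primes lying over this one \cite[(11.9)]{Nag}. For its valuation $\nu'$ the values $\nu'(\mu_i)$ lie in distinct archimedean classes. Hence $\nu'\in\Omega$, and $\nu'$ dominates $C$ for one of our triples $(\nu,P,C)$.

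A non-zero generator $m$ chosen for this triple has $\nu'(\delta^m)>0$. So $-m\notin\sigma^\vee$, and therefore $m\in\sigma^\vee$. It follows that $A_P\subset A_\sigma$ and $C\subset(A_\sigma)_\fq$.

By the divisibility condition, the vectors of $\sigma$ extend to integral forms on the value group of $\nu$. These are non-negative on $P$, so they form a frame $\sigma'$ for $\Spec C$ with the divisors $V(t_j)$. By Lemma \ref{vallem}(ii), the units $u_i$ of $\sigma$ and those of $\sigma'$ generate the same group, up to finite index and units of $C$. Hence $(\Spec C)[\sigma']$ is a localization of $X[\sigma]$, and it contains $y$. By Lemma \ref{snclem}, $y$ is good.

\emph{Step 3: shorter frames.} In general, $\sigma$ lies in the closure of a chamber cut out of the positive orthant by the forms of Step 1. So it is a face of a frame $\tau$ of length $r$ which satisfies the same conditions. Let $\tilde y\in X[\tau]$ be the generic point of the product of $\{y\}$ with the torus of \S\ref{identsec}(a).

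The fiber of $X[\tau]$ over the closed point of $X$ is finite over $\Spec k_A[s,u^{\pm1}]$. By the assumption on $y$, the point $\tilde y$ maps to the generic point of the locus where the variables of $\sigma$ vanish. Finite morphisms are closed, so $\tilde y$ specializes to a central point of $X[\tau]$. That point is good by Step 2. Hence $\tilde y$ is good, and so is $y$.
\end{proof}

\end{document}
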